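\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Tt}{\mathbf{T}}
\newcommand{\Head}{\to_{\mathrm h}}
\newcommand{\Heads}{\to_{\mathrm h}^{*}}
\newcommand{\Weaks}{\to_{\mathrm w}^{*}}
\newcommand{\Betas}{\to_{\beta}^{*}}
\newcommand{\Her}{\mathcal{H}}

\title{Planar combinators and Turing's fixed point reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The combinators $\B$, $\W$, and $\I$ suffice to write Curry's fixed point combinator. Imamura asked whether they also give a combinator $\Theta$ such that $\Theta x$ reduces to $x(\Theta x)$, as Turing's does. We prove that they do not. The answer remains negative if one adds $\K$, or any family of combinators that group, copy, and erase their arguments without crossing them, and if weak reduction is replaced by $\beta$-reduction. More precisely, let $Y$ be a fixed point combinator of such a fragment, standard or not. If $Yx$ reduces to $x^k(P)$ with $k \geq 1$, then $x$ occurs at least twice in $P$, and this bound is optimal. The proof compares the lengths of the head reductions producing the successive occurrences of~$x$.
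\end{abstract}

\section*{Introduction}

A fixed point combinator is a term $Y$ such that $Yx$ and $x(Yx)$ are convertible, where $x$ is a variable not occurring in $Y$. The two classical examples satisfy this equation in different ways. For Curry's combinator, the two sides only have a common reduct. Turing's combinator $\Theta$ satisfies
\begin{equation}\label{equ:turing}
    \Theta x \to^{*} x(\Theta x)
\end{equation}
(see~\cite[Section 6.1]{Bar84}). We call any term satisfying~\eqref{equ:turing} a \emph{Turing fixed point combinator}.

A line of work going back to Smullyan~\cite{Smu85} asks, for a given set of basic combinators, whether its applicative combinations contain
\begin{enumerate}[label={\bf (\alph*)}]
    \item a fixed point combinator;
    \item a Turing fixed point combinator.
\end{enumerate}
The combinators relevant here have the rules
\begin{equation}\label{equ:rules}
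    \B abc \to a(bc), \qquad \K ab \to a, \qquad \W ab \to abb, \qquad \I a \to a,
\end{equation}
together with $\M a \to aa$. For $\{\B,\M\}$, Question~{\bf (b)} was answered negatively by McCune and Wos~\cite{MW91} and by Statman~\cite{Sta93} (see also~\cite{TLCA}). Imamura~\cite{Ima26a} recently showed that even Question~{\bf (a)} has a negative answer for $\{\B,\M,\I\}$. The situation changes when $\M$ is replaced by $\W$. Setting $Y_0 := \B(\W\I)(\B\W\B)$ and $Z := \B\W\B x$, one has
\begin{equation}\label{equ:curry}
    Y_0 x \to^{*} ZZ \to^{*} x(ZZ),
\end{equation}
so that $Y_0$ is a fixed point combinator. Question~{\bf (b)} for $\{\B,\W,\I\}$ is left open in~\cite[Problem 6.2]{Ima26b}. Because of~\eqref{equ:curry}, it cannot be settled by an invariant of conversion separating $Yx$ from $x(Yx)$, which is the method of~\cite{Ima26a}.

We answer this question negatively, as a consequence of the following stronger fact (Theorem~\ref{thm:main}). Let $Y$ be built from $\B$, $\K$, $\W$, and $\I$, and assume that the B\"ohm tree of $Yx$ is $x(x(x(\cdots)))$. Then, in every $\beta$-reduct $x^k(P)$ of $Yx$ with $k \geq 1$, the variable $x$ occurs at least twice in $P$. In particular, $P$ is never of the form $Qx$ with $Q$ closed. This extends to all the combinators that we call planar (Corollary~\ref{cor:planar}). On the other hand, adding any one of the usual permuting combinators $\Cc$, $\Ss$, or $\Tt$ to $\{\B,\W,\I\}$ produces a Turing fixed point combinator (Corollary~\ref{cor:classification}).

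The proof follows the leaf that a head reduction eventually brings to the head. We show that what stands on the right of this leaf has no influence on the reduction (Proposition~\ref{prop:independence}). It follows that if only variables stand there, then the first $x$ takes strictly more steps to produce than each of the following ones (Proposition~\ref{prop:costs}). A single occurrence of $x$ in $P$ would make the sequence of these numbers of steps repeat, in contradiction with this inequality. The idea of recording numbers of head steps along a B\"ohm tree is due to Endrullis, Hendriks, and Klop~\cite{EHK10}, who use it to tell fixed point combinators apart. The only results that we use without proof are the Church--Rosser and standardization theorems.

Section~\ref{sec:terms} fixes the vocabulary of head reduction and introduces planar combinators. Section~\ref{sec:fast} is devoted to the lengths of head reductions. The results on fixed point combinators are proved in Section~\ref{sec:fixed}, and some questions are collected at the end.

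\subsubsection*{General notations and conventions}
Application associates to the left. We write $M\vec A$ for $MA_1\dots A_p$, $p \geq 0$, and we set $x^0(P) := P$ and $x^{k+1}(P) := x(x^k(P))$. Fresh variables are pairwise distinct and do not occur in the terms already under consideration. The symbol $=$ denotes syntactic equality and $=_\beta$ denotes $\beta$-convertibility.

\section{Terms, head reduction, and planar combinators}\label{sec:terms}

This section gathers the elementary properties of head reduction that we need. It also explains why it is enough to work with four combinators.

\subsection{Terms and reductions}

\subsubsection{Terms}
A \emph{term} is a variable, one of the constants $\B$, $\K$, $\W$, $\I$, or an application $MN$ of two terms. We see terms as binary trees. Each term is uniquely of the form $HA_1\dots A_p$ where $H$ is a leaf, called its \emph{head}. The $A_i$ are its \emph{arguments} and the terms $HA_1\dots A_i$, $0 \leq i \leq p$, are its \emph{prefixes}. Each subterm is a prefix or lies inside an argument. The \emph{order} of a constant is the number of variables in the left-hand side of its rule in~\eqref{equ:rules}. \emph{Weak reduction} $\Weaks$ consists in applying these rules to subterms any number of times.

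\subsubsection{Head reduction}
If the head of $M$ is a constant of order $n$ and $M$ has at least $n$ arguments, then applying the rule of this constant gives a \emph{head step} $M \Head M'$. If $M$ has fewer than $n$ arguments, then $M$ is \emph{blocked}. The \emph{head reduction} of $M$ is the maximal sequence of head steps from $M$. It is infinite, or ends on a blocked term, or ends on a term whose head is a variable.

In a head step $M \Head M'$, each leaf of $M'$ is a copy of exactly one leaf of $M$, from which it \emph{descends}. This notion extends to sequences of head steps by transitivity.

\begin{Lemma}\label{lem:instances}
    Let $\sigma$ be a substitution of terms for variables.
    \begin{enumerate}[label=(\roman*)]
        \item If $M \Head M'$, then $(M\sigma)\vec A \Head (M'\sigma)\vec A$ for all terms $\vec A$.
        \item The head reduction of $M\sigma$ is the image under $\sigma$ of that of $M$, unless the latter ends on a term whose head is a variable moved by $\sigma$.
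    \end{enumerate}
\end{Lemma}
\begin{proof}
    Whether a head step applies depends only on the head and on the number of arguments, and the step does not inspect the arguments. This gives~(i). It also shows that $M\sigma$ is blocked whenever $M$ is, and~(ii) follows.
\end{proof}

These correspondences between head steps respect descent.

\subsubsection{Terms as $\lambda$-terms}
We read each term as a $\lambda$-term, by reading $\B$ as $\lambda abc.\,a(bc)$, and similarly for the other constants. Weak reduction is then contained in $\beta$-reduction $\Betas$. We use the following two classical facts~\cite[Chapter 11]{Bar84}. By the Church--Rosser theorem, $\beta$-convertible $\lambda$-terms have a common reduct. By the standardization theorem, if a $\lambda$-term reduces to $xP$, then its head $\beta$-reduction ends on a $\lambda$-term $xP_0$ with $P_0 \Betas P$.

\begin{Lemma}\label{lem:standard}
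    Let $M$ be a term and $P$ be a $\lambda$-term. If $M \Betas xP$, then there is a term $N$ such that $M \Heads xN$ and $N \Betas P$.
\end{Lemma}
\begin{proof}
    A head step for a constant of order $n$ amounts to $n$ head $\beta$-steps. Since the head $\beta$-reduction of $M$ is finite, so is its head reduction. A blocked term reduces to an abstraction, which is not convertible to $xP$. Hence the head reduction of $M$ ends on a term whose head is a variable. This term is also the end $xP_0$ of the head $\beta$-reduction of~$M$.
\end{proof}

\subsubsection{Unfoldings}
From now on, $x$ is a fixed variable. A term $N_0$ \emph{unfolds} if there are terms $N_1, N_2, \dots$ such that
\begin{equation}
    N_k \Heads x N_{k+1} \qquad \mbox{for all } k \geq 0.
\end{equation}
This sequence is unique and is the \emph{unfolding} of $N_0$. The \emph{clock} of $N_0$ is the sequence $(c_0, c_1, \dots)$, where $c_k$ is the number of head steps from $N_k$ to $xN_{k+1}$.

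A $\lambda$-term $Y$ in which $x$ is not free is a \emph{generalized fixed point combinator} if there are $\lambda$-terms $P_0, P_1, \dots$ such that $P_0 = Yx$ and $P_k =_\beta xP_{k+1}$ for all $k \geq 0$. This says that the B\"ohm tree of $Yx$ is $x(x(x(\cdots)))$. It holds in particular if $Yx =_\beta x^r(Yx)$ for some $r \geq 1$.

\begin{Lemma}\label{lem:unfolds}
    If a term $Y$ is a generalized fixed point combinator, then $Yx$ unfolds.
\end{Lemma}
\begin{proof}
    Set $N_0 := Yx$ and assume that $N_k =_\beta P_k$. By the Church--Rosser theorem, $N_k \Betas xP$ for a reduct $P$ of $P_{k+1}$. Lemma~\ref{lem:standard} gives a term $N_{k+1} =_\beta P_{k+1}$ such that $N_k \Heads xN_{k+1}$.
\end{proof}

\subsection{Planar combinators}

Consider the following three \emph{moves} on finite sequences of terms:
\begin{equation}\label{equ:moves}
\begin{gathered}
    (\dots, S, T, \dots) \mapsto (\dots, ST, \dots), \\
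    (\dots, S, \dots) \mapsto (\dots, S, S, \dots), \qquad
    (\dots, S, \dots) \mapsto (\dots, \dots).
\end{gathered}
\end{equation}
A combinator $\mathbf{G}$ with rule $\mathbf{G}y_1\dots y_n \to T$ is \emph{planar} if the sequence $(T)$ can be obtained from $(y_1, \dots, y_n)$ by moves. We read $\mathbf{G}$ as the $\lambda$-term $\lambda y_1\dots y_n.\,T$. The combinators $\B$, $\K$, $\W$, $\I$, and $\M$ are planar. So are those with right-hand sides $y_1(y_2y_2)$, $y_1(y_1y_2)$, and $y_1y_2(y_1y_2)$. The last example shows that the variables of $T$ need not appear in increasing order.

\begin{Proposition}\label{prop:planar}
    Each planar combinator is a $\beta$-reduct of a term without variables.
\end{Proposition}
\begin{proof}
    For any constant $X$, set $X_0 := X$ and $X_{i+1} := \B X_i$. By induction on $i$, we have
    \begin{equation}
        X_i F A_1\dots A_i \Weaks X(FA_1\dots A_i)
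        \qquad \mbox{and} \qquad
        \I_i F \Betas \lambda y_1\dots y_i.\,Fy_1\dots y_i,
    \end{equation}
    where $y_1, \dots, y_i$ do not occur in $F$. Assume that a move transforms $\vec A$ into $\vec A'$ and that it acts just after the first $i$ entries. Then $X_iF\vec A \Weaks F\vec A'$, where $X$ is $\B$, $\W$, or $\K$ respectively for the three moves of~\eqref{equ:moves}. Starting from $\I T \Weaks T$ and going backward through the moves, we obtain a term $F$ without variables such that $Fy_1\dots y_n \Weaks T$. Then $\I_nF \Betas \lambda y_1\dots y_n.\,T$.
\end{proof}

\section{Fast terms and their costs}\label{sec:fast}

We now study the terms that bring one of their own variables to the head, whatever their arguments are. The absence of permutation in the rules is used through Lemma~\ref{lem:step} only.

\subsection{Principal leaves and flanks}

\subsubsection{Fast terms}
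A term $M$ is \emph{fast} if, for some fresh variables $\vec y$, the head reduction of $M\vec y$ ends on a term whose head is a variable descending from a leaf of $M$. This leaf is the \emph{principal leaf} of $M$, and the number $\tau(M)$ of steps is the \emph{cost} of $M$. By Lemma~\ref{lem:instances}, neither depends on $\vec y$. For instance, $\B x$ is fast of cost $1$, whereas $\K\I x$ is not fast.

If $M \Head M'$, then $M$ is fast if and only if $M'$ is. In this case, $\tau(M) = \tau(M') + 1$ and the principal leaf of $M'$ descends from that of $M$. Each term $N_k$ of an unfolding is fast, of cost~$c_k$.

\begin{Lemma}\label{lem:arguments}
    Let $M$ be a fast term and $\vec A$ be any terms. Then $M\vec A$ is fast, with the same principal leaf and the same cost as $M$. Its head reduction ends on a blocked term or on a term whose head descends from this leaf.
\end{Lemma}
\begin{proof}
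    For sufficiently many fresh variables $\vec z$, the term $M\vec A\vec z$ is obtained from the term $M\vec y$ of the definition by substituting for $\vec y$ and by adding arguments. The first assertion thus follows from Lemma~\ref{lem:instances}. By the same lemma, appending $\vec z$ to the terms of the head reduction of $M\vec A$ gives an initial part of that of $M\vec A\vec z$. This implies the second assertion.
\end{proof}

\subsubsection{Flanks}
The \emph{flanks} of a leaf $\omega$ of $M$ are the occurrences of subterms $R$ such that $M$ has a subterm $UR$ with $\omega$ in $U$. In other words, they are the maximal subterms lying on the right of $\omega$. The \emph{flanks of a fast term} are those of its principal leaf. For instance, the flanks of $\W(\B xR)R'$ are $R$ and~$R'$.

\begin{Lemma}\label{lem:step}
    Let $M \Head M'$ and let $\omega'$ be a leaf of $M'$ descending from a leaf $\omega$ of $M$.
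    \begin{enumerate}[label=(\roman*)]
        \item Each flank of $\omega'$ is a copy of a flank of $\omega$ or an application of two such copies, with one exception. If the step is $\W FU\vec C \Head FUU\vec C$ and $\omega'$ is in the first copy of $U$, then the second copy of $U$ is also a flank of $\omega'$.
        \item Let $M^\circ$ be obtained from $M$ by replacing the flanks of $\omega$ by any terms. Then $M^\circ$ admits a head step. Its result is obtained from $M'$ by replacing flanks of $\omega'$, except possibly when the step is $\W FU\vec C \Head FUU\vec C$ and $\omega'$ is in the second copy of $U$.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    The leaf $\omega$ lies in an argument $A$ of $M$. Its flanks are its flanks inside $A$ and the arguments following $A$. The former are found unchanged in the copy of $A$ containing $\omega'$. It remains to look at the four steps
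    \begin{equation}
    \begin{gathered}
        \B FUV\vec C \Head F(UV)\vec C, \qquad \K FU\vec C \Head F\vec C, \\
        \W FU\vec C \Head FUU\vec C, \qquad \I F\vec C \Head F\vec C.
    \end{gathered}
    \end{equation}
    In each of them, all copies of the arguments preceding $A$ are on the left of $\omega'$, and all copies of those following $A$ are on its right. Each of the latter is a flank of $\omega'$, except in the first step with $A = F$, where $U$ and $V$ form together the flank $UV$. Finally, $A$ has another copy in $M'$ only when it is the argument $U$ of the third step. This gives the two exceptions.
\end{proof}

\subsection{Independence from the flanks}

The exception in Lemma~\ref{lem:step}(ii) is the only way for the content of a flank to pass to the left of the principal leaf. The next result shows that this has no effect.

\begin{Proposition}\label{prop:independence}
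    Let $M$ be a fast term with principal leaf $\omega$.
    \begin{enumerate}[label=(\roman*)]
        \item Any term $M^\circ$ obtained by replacing the flanks of $M$ by arbitrary terms is fast, with principal leaf $\omega$ and cost $\tau(M)$.
        \item Any subterm $V$ of $M$ containing $\omega$ is fast, with principal leaf $\omega$ and cost at most~$\tau(M)$.
    \end{enumerate}
\end{Proposition}
\begin{proof}
    We prove both assertions by induction on $\tau(M)$. If $\tau(M) = 0$, then $\omega$ is the head of $M$, of $M^\circ$, and of $V$, and we are done. Assume that $\tau(M) \geq 1$. The statement for $M\vec y$, with $\vec y$ fresh, implies the statement for $M$. We can therefore assume that there is a step $M \Head M'$. The term $M'$ is fast of cost $\tau(M) - 1$, and its principal leaf $\omega'$ descends from~$\omega$.

    Let us prove~(i). Outside the exception of Lemma~\ref{lem:step}(ii), it follows at once from the induction hypothesis for $M'$. In the exceptional case, $M = \W FU\vec C$, the leaf $\omega'$ is in the second copy of $U$ in $M' = FUU\vec C$, and
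    \begin{equation}
        M^\circ = \W FU^\circ\vec C^\circ \Head FU^\circ U^\circ\vec C^\circ.
    \end{equation}
    By the induction hypothesis~(i), the term $P := FUU^\circ\vec C^\circ$ is fast of cost $\tau(M) - 1$, and its principal leaf $\omega'$ lies in $U^\circ$. By the induction hypothesis~(ii), $U$ is fast. Choose fresh variables $\vec y$ such that the head reduction of $P\vec y$ ends with a descendant of $\omega'$ at the head. Let $z$ be another fresh variable and set $P_z := FzU^\circ\vec C^\circ$.

    Suppose that the head reduction of $P_z\vec y$ brings $z$ to the head. Then that of $P\vec y$ passes through a term $U\vec A$ whose prefix $U$ is a copy of the displayed occurrence of $U$ in $P$. By Lemma~\ref{lem:arguments}, it ends on a blocked term or with a head descending from this occurrence. Since $\omega'$ lies outside this occurrence, both cases are impossible.

    Hence, by Lemma~\ref{lem:instances}(ii), $P_z$ is fast with principal leaf $\omega'$ and cost $\tau(M) - 1$. Substituting $U^\circ$ for $z$ shows that the same holds for $FU^\circ U^\circ\vec C^\circ$. This proves~(i).

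    Let us prove~(ii). If $V$ is a prefix of $M$, then $M = V\vec A$ and the terms $\vec A$ are flanks of $M$. By~(i), they can be replaced by fresh variables, which gives the result. Otherwise, $V$ lies inside an argument of $M$. Then $M'$ has a copy of $V$ containing $\omega'$, and the induction hypothesis applies.
\end{proof}

\subsection{Costs along an unfolding}

For any $n \geq 0$, define a set $\Her_n$ of terms by induction on their size: $M \in \Her_n$ if $M$ is fast, $\tau(M) \leq n$, and all flanks of $M$ belong to $\Her_n$. This set contains the variables. By Lemma~\ref{lem:arguments}, if $M$ is fast then the flanks of $MA$ are $A$ and those of $M$, and $\tau(MA) = \tau(M)$. Therefore, $\Her_n$ is closed under application.

\begin{Lemma}\label{lem:hereditary}
    Let $M$ be a fast term such that $\tau(M) \leq n + 1$ and whose flanks belong to $\Her_n$. If $M \Head M'$, then $M' \in \Her_n$.
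\end{Lemma}
\begin{proof}
    The term $M'$ is fast of cost at most $n$. By Lemma~\ref{lem:step}(i), its flanks belong to $\Her_n$, except possibly the second copy of $U$ in a step $\W FU\vec C \Head FUU\vec C$ where the first copy contains the principal leaf of $M'$. In this case, Proposition~\ref{prop:independence}(ii) applied to $M'$ shows that $U$ is fast, with this principal leaf and with cost at most $n$. The flanks of $U$ are then flanks of $M$, so that $U \in \Her_n$.
\end{proof}

\begin{Proposition}\label{prop:costs}
    Let $N_0$ be a term that unfolds, with clock $(c_0, c_1, \dots)$. If $c_0 \geq 1$ and all flanks of $N_0$ are variables, then $c_i < c_0$ for all $i \geq 1$.
\end{Proposition}
\begin{proof}
    Set $n := c_0 - 1$. By Lemma~\ref{lem:hereditary}, the first head step from $N_0$ leads into $\Her_n$, and $\Her_n$ is closed under head steps. Moreover, $xN \in \Her_n$ implies $N \in \Her_n$, because $N$ is the flank of $xN$. Hence $N_i \in \Her_n$ and $c_i = \tau(N_i) \leq n$ for all $i \geq 1$.
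\end{proof}

For instance, the clock of the term $Y_0x$ of~\eqref{equ:curry} is $(6, 3, 3, 3, \dots)$.

\section{Fixed point combinators}\label{sec:fixed}

We first show that each term of the unfolding of $Yx$, except the initial one, begins with a term that has already been evaluated. Together with Proposition~\ref{prop:costs}, this leads to the main theorem.

\subsection{Stages and blocks}

Let $Y$ be a term not containing $x$ and such that $N_0 := Yx$ has an unfolding $(N_0, N_1, \dots)$. The terms of the head reduction from $N_k$ to $xN_{k+1}$, both ends included, are the \emph{stages of phase $k$}. We order all stages by phase, and then along each head reduction. Every stage is fast. A \emph{block} of a stage is a subterm containing its principal leaf. By Proposition~\ref{prop:independence}(ii), a block is fast and its flanks are flanks of the stage.

\begin{Lemma}\label{lem:blocks}
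    Each flank of a stage is an applicative combination of blocks of this stage and of earlier stages. In particular, it is fast.
\end{Lemma}
\begin{proof}
    We proceed by induction along the stages. The principal leaf of $Yx$ is its only occurrence of $x$, which has no flank. For a stage obtained by a head step, the property follows from Lemma~\ref{lem:step}(i), since the exceptional flank is equal to a block of this stage.

    Consider now the first stage $N_k$ of a phase $k \geq 1$. It is the flank of the previous stage $xN_k$. Thus $N_k = Z\vec A$, where $Z$ is a block of an earlier stage and the terms $\vec A$ are applicative combinations of such blocks. By Lemma~\ref{lem:arguments}, the flanks of $N_k$ are the terms $\vec A$ and the flanks of $Z$. The latter are flanks of an earlier stage, so that the induction hypothesis applies to them.

    The last assertion follows from Lemma~\ref{lem:arguments}.
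\end{proof}

\begin{Lemma}\label{lem:return}
    For any $k \geq 1$, there is a fast term $Z$ such that $N_k = ZA_1\dots A_p$ and such that a stage of some phase $j < k$ is of the form $ZD_1\dots D_q$, where $p, q \geq 0$.
\end{Lemma}
\begin{proof}
    By Lemma~\ref{lem:blocks} applied to the stage $xN_k$, we have $N_k = Z\vec A$ where $Z$ is a block of a stage of some phase $j < k$. Take the last stage of phase $j$ having $Z$ as a block. If this block were inside an argument, then the principal leaf would not be the head. Phase $j$ would then have a next stage, in which a copy of $Z$ contains the principal leaf. Hence $Z$ is a prefix of the chosen stage.
\end{proof}

\subsection{Two occurrences are necessary}

\begin{Theorem}\label{thm:main}
    Let $Y$ be a term on $\B$, $\K$, $\W$, and $\I$ which is a generalized fixed point combinator. If $Yx \Betas x^k(P)$ for some $k \geq 1$ and some $\lambda$-term $P$, then $x$ has at least two free occurrences in $P$.
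\end{Theorem}
\begin{proof}
    By Lemma~\ref{lem:unfolds}, $Yx$ has an unfolding $(N_0, N_1, \dots)$. Let $(c_0, c_1, \dots)$ be its clock. Applying Lemma~\ref{lem:standard} $k$ times gives $N_k \Betas P$. Assume that $x$ has at most one free occurrence in $P$. We reach a contradiction in three steps.

    \medskip\noindent
    \emph{Step 1: all the heads produced from $N_k$ descend from its principal leaf.}
    Let $N'_0$ be obtained from $N_k$ by relabeling its principal leaf with a fresh variable $x'$. Substituting $x$ for $x'$ neither creates nor destroys redexes, so that reductions from $N_k$ lift to $N'_0$. On the one hand, we get $N'_0 \Betas P'$, where $P'$ becomes $P$ under this substitution. Hence $x$ and $x'$ are not both free in $P'$. On the other hand, we get for all $i \geq 0$ a head reduction
    \begin{equation}
        N'_i \Heads u_i N'_{i+1}
    \end{equation}
    of length $c_{k+i}$, where $u_i \in \{x, x'\}$ and $u_0 = x'$. By the Church--Rosser theorem, $P'$ has a common reduct with $u_0(u_1(\cdots(u_iN'_{i+1})))$. The variables $u_0, \dots, u_i$ are free in this reduct, and therefore in $P'$. It follows that $u_i = x'$ for all $i \geq 0$.

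    \medskip\noindent
    \emph{Step 2: the flanks of $N_k$ are never used.}
    Let $R_1, \dots, R_\ell$ be the flanks of $N_k$. They do not contain $x'$, and they are fast by Lemma~\ref{lem:blocks}. Let $G'_0$ be obtained from $N'_0$ by replacing them by fresh variables $z_1, \dots, z_\ell$. Then $N'_0 = G'_0\sigma$, where $\sigma$ sends each $z_a$ to $R_a$.

    Assume that $N'_i = G'_i\sigma$ for a term $G'_i$. If the head reduction of $G'_i$ brought some $z_a$ to the head, then that of $N'_i$ would pass through a term $R_a\vec C$. By Lemma~\ref{lem:arguments}, it would end on a blocked term or with a head descending from a leaf of $R_a$, contradicting $u_i = x'$. Thus, by Lemma~\ref{lem:instances}(ii), $G'_i \Heads x'G'_{i+1}$ in $c_{k+i}$ steps, for a term $G'_{i+1}$ such that $N'_{i+1} = G'_{i+1}\sigma$.

    Let $G$ be the term $G'_0$ with $x$ substituted for $x'$, that is, $N_k$ with its flanks replaced by $z_1, \dots, z_\ell$. We have shown that $G$ unfolds, with clock $(c_k, c_{k+1}, \dots)$. Its flanks are the variables $z_a$, by Proposition~\ref{prop:independence}(i). Moreover $c_k \geq 1$, since otherwise $G = xz_1$, which does not unfold. By Proposition~\ref{prop:costs},
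    \begin{equation}\label{equ:drop}
        c_{k+i} < c_k \qquad \mbox{for all } i \geq 1.
    \end{equation}

    \medskip\noindent
    \emph{Step 3: the clock repeats.}
    Take $N_k = ZA_1\dots A_p$ and a stage $ZD_1\dots D_q$ of a phase $j < k$ as in Lemma~\ref{lem:return}. By Lemma~\ref{lem:arguments}, $A_1, \dots, A_p$ are flanks of $N_k$. Hence, for all terms $E_1, \dots, E_p$, the term $ZE_1\dots E_p$ is obtained from $G$ by substituting for the variables $z_a$. By Lemma~\ref{lem:instances}(i), it unfolds with clock $(c_k, c_{k+1}, \dots)$. In particular, its head reduction ends on a term with exactly one argument.

    We also know that $ZD_1\dots D_q \Heads xN_{j+1}$. If $q > p$, then taking $E_i := D_i$ shows that this head reduction ends on a term with $1 + q - p$ arguments, which is false. If $q < p$, then $ZD_1\dots D_q$ followed by $p - q$ further arguments has a head reduction ending on a term with $1 + p - q$ arguments, which is false as well. Therefore $q = p$, and the clock of $ZD_1\dots D_q$ is $(c_k, c_{k+1}, \dots)$. Since its unfolding is $(ZD_1\dots D_q, N_{j+1}, N_{j+2}, \dots)$, we obtain
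    \begin{equation}
        c_{j+i} = c_{k+i} \qquad \mbox{for all } i \geq 1.
    \end{equation}
    For $i := k - j$, this reads $c_k = c_{k+i}$ and contradicts~\eqref{equ:drop}.
\end{proof}

The bound is optimal, since $x$ occurs exactly twice in the term $ZZ$ of~\eqref{equ:curry}.

\subsection{Consequences}

\begin{Corollary}\label{cor:planar}
    Let $Y$ be an applicative combination of planar combinators.
    \begin{enumerate}[label=(\roman*)]
        \item If $Y$ is a generalized fixed point combinator, then $Yx$ has no $\beta$-reduct $x^k(Qx)$ such that $k \geq 1$ and $x$ is not free in $Q$.
        \item For all $k \geq 1$, $Yx$ does not reduce to $x^k(Yx)$, either by weak reduction or by $\beta$-reduction.
    \end{enumerate}
    In particular, there is no Turing fixed point combinator on $\B$, $\W$, and $\I$, nor on $\B$, $\K$, $\W$, and~$\I$.
\end{Corollary}
\begin{proof}
    By Proposition~\ref{prop:planar}, there is a term $\widehat Y$ without variables such that $\widehat Y \Betas Y$. If $Y$ is a generalized fixed point combinator, then so is $\widehat Y$, and all reducts of $Yx$ are reducts of $\widehat Yx$. Thus~(i) follows from Theorem~\ref{thm:main}. If $Yx \Betas x^k(Yx)$ with $k \geq 1$, then $Y$ is a generalized fixed point combinator, and~(i) fails for $Q := Y$. As weak reduction is contained in $\beta$-reduction, (ii) follows.
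\end{proof}

This settles~\cite[Problem 6.2]{Ima26b}. Recall now the rules $\Cc abc \to acb$, $\Ss abc \to ac(bc)$, and $\Tt ab \to ba$. The positive half of the next statement is Turing's classical construction.

\begin{Corollary}\label{cor:classification}
    Let $\mathfrak{G}$ be a set of combinators containing $\B$, $\W$, and $\I$, each element of which is planar or is one of $\Cc$, $\Ss$, and $\Tt$. There is a Turing fixed point combinator on $\mathfrak{G}$ if and only if $\mathfrak{G}$ contains $\Cc$, $\Ss$, or~$\Tt$.
\end{Corollary}
\begin{proof}
    The condition is necessary by Corollary~\ref{cor:planar}. Conversely, each of the three combinations
    \begin{equation}
        O := \B\W(\Cc\B), \qquad O := \Ss\I, \qquad O := \B\W(\B(\Tt\B)(\B\B\Tt))
    \end{equation}
    satisfies $Oyx \Weaks x(yx)$. Setting $U := \B O(\W\I)$, we obtain
    \begin{equation}
        UUx \Weaks O(\W\I U)x \Weaks O(UU)x \Weaks x(UUx). \qedhere
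    \end{equation}
\end{proof}

\section*{Open questions and future work}

Corollary~\ref{cor:classification} covers three nonplanar combinators only. It gives a partial answer to~\cite[Problem 6.3]{Ima26b}, which asks what properties of the rules determine the existence of a Turing fixed point combinator. We do not know whether adding an arbitrary nonplanar proper combinator to $\B$, $\K$, $\W$, and $\I$ always produces one.

Our results concern reduction, and they pass from a term to its reducts. They say nothing about its expansions. It is natural to ask whether a combination of planar combinators can be $\beta$-convertible to a $\lambda$-term satisfying~\eqref{equ:turing}.

Finally, Proposition~\ref{prop:costs} shows that for a generalized fixed point combinator $Y$ on $\B$, $\K$, $\W$, and $\I$, the clock of $Yx$ is bounded and reaches its maximum only at its first entry. It would be interesting to describe the sequences that arise in this way.

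\end{document}
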